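# Left exact fibrant replacement and strict models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kan's $\mathrm{Ex}^\infty$ functor is a fibrant replacement functor that preserves finite limits. We show that such a functor exists in every regular model category of presheaves whose weak equivalences are closed under products. It can be chosen so that a morphism is sent to a fibration if and only if all its pullbacks are homotopy pullbacks. This applies to the model structure for quasicategories and to the local model structure over an arbitrary site. The results follow from a rectification theorem: the homotopy models of any generalised algebraic theory, in any presentable ∞-category, are presented by strict models.

## Introduction

The functor $\mathrm{Ex}^\infty$ of Kan [1957] replaces a simplicial set with a weakly equivalent Kan complex while preserving finite limits, filtered colimits and fibrations. Much depends on these exactness properties. They make $\mathrm{Ex}^\infty$ act on simplicial algebras, which is how Quillen [1967] obtained his model structures on the latter. They also make it available in every σ-pretopos, which is how Low [2014] defined weak equivalences of internal simplicial objects and compared them with the local weak equivalences of Jardine [1987].

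Few other homotopy theories are known to have such a functor, because the small object argument destroys limits. For simplicial sheaves, the internal $\mathrm{Ex}^\infty$ yields only locally fibrant objects. Morel and Voevodsky [1999, §2, Theorem 1.66] constructed a genuine fibrant replacement that preserves finite limits, but only for sites of finite type with enough points. For quasicategories, we know of no fibrant replacement functor in the literature that preserves even finite products.

We treat this as a rectification problem: a functor that preserves certain limits up to homotopy is to be replaced with one that preserves them strictly. For finite products and values in spaces, that problem was solved by Badzioch [2002] and Bergner [2006]. Horel [2015] solved it for categories internal to spaces and Caviglia and Horel [2016] for certain other limit sketches; see also [Rosický 2015] and, for dependently sorted theories, [Leena Subramaniam 2021]. Here we solve it for all clans, i.e. all generalised algebraic theories, with values in any presentable ∞-category. The paper is arranged as follows:

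- In §1, we describe the model categories we work with, called *regular*. They include the Joyal model structure and the left Bousfield localisations of the injective model structure on simplicial presheaves.

- In §2, we construct flat resolutions of homotopy models of a clan.

- In §3, we prove that the ∞-category of homotopy models of a clan is the localisation of the category of strict models (Theorem 3.4).

- In §4, we show that a regular model category has a fibrant replacement functor preserving finite limits if and only if its weak equivalences are closed under products (Theorem 4.4). The functor can be made to preserve fibrations as well if and only if the model category is also right proper.

- In §5, we obtain a version for quasicategories that preserves filtered colimits and makes sense in any σ-pretopos. We also construct model structures on categories of algebras.

- In §6, we obtain resolution functors for simplicial sheaves on an arbitrary site.

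The method is to attach cells in the ∞-category of homotopy models and to observe that the result remains strict. For algebraic theories in spaces this amounts to Quillen's free simplicial resolutions, in the form given by Lurie [2009, Lemma 5.5.8.14]. The cells we use, the flatness of cell complexes and the word 'full' come from the theory of set-valued models of clans in [Frey 2025]. Unlike $\mathrm{Ex}^\infty$, our functors are not given by a formula: their construction involves choices.

Results quoted from the literature are marked with □.

## 1. Regular model categories

We use ∞-categories as in [Lurie 2009] and write $\mathbf{Spc}$ for the ∞-category of spaces. Localisations of large categories are formed in a larger universe. For a small category $A$, we regard the category $\mathbf{Psh}(A)$ of presheaves of sets as a full subcategory of the ∞-category $\mathcal P(A)$ of presheaves of spaces. The inclusion preserves limits, coproducts and filtered colimits.

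**Definition 1.1.** A **regular model category** is a category $\mathcal M=\mathbf{Psh}(A)$ with a cofibrantly generated model structure that has these properties:

- The cofibrations are the monomorphisms.

- There is an accessible reflective full subcategory $\mathcal M_\infty\subseteq\mathcal P(A)$, with reflector $L$, such that $L:\mathcal M\to\mathcal M_\infty$ exhibits $\mathcal M_\infty$ as the localisation of $\mathcal M$ at the weak equivalences.

This is a form of the regularity condition of Cisinski [2006, §3.4]. It is unrelated to regular categories.

**Example 1.2.**

(i) Any left Bousfield localisation, at a set of morphisms, of the injective model structure on simplicial presheaves on a small category $\mathcal C$ is regular. Here $A=\mathcal C\times\mathbf\Delta$, and $L$ is geometric realisation $\mathcal P(\mathcal C\times\mathbf\Delta)\to\mathcal P(\mathcal C)$ followed by the localisation. (Realisation is a reflector because $\mathbf\Delta$ is weakly contractible.) Every presentable ∞-category is equivalent to $\mathcal M_\infty$ for such an $\mathcal M$, by [Dugger 2001] and [Lurie 2009, Proposition A.3.7.6].

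(ii) The Joyal model structure on simplicial sets is regular, with $\mathcal M_\infty$ the ∞-category of complete Segal spaces: see Theorem 4.11 in [Joyal and Tierney 2007].

**Remark 1.3.** We will use the following standard facts; see [Cisinski 2019, Ch. 7]. The weak equivalences are exactly the morphisms inverted by $L$. Every object of $\mathcal M_\infty$ is equivalent to some $LV$ with $V$ in $\mathcal M$. If $E$ is fibrant, then $\pi_0\mathrm{Map}(LV,LE)$ is the set of homotopy classes of morphisms $V\to E$. On fibrant objects, $L$ preserves finite products and pullbacks of fibrations.

In addition, regularity implies that $L:\mathcal M\to\mathcal M_\infty$ preserves filtered colimits. So weak equivalences are closed under filtered colimits.

**Definition 1.4.** A morphism $E\to Z$ in an ∞-category has the **right lifting property** with respect to $U\to V$ if
$$\mathrm{Map}(V,E)\to\mathrm{Map}(U,E)\times_{\mathrm{Map}(U,Z)}\mathrm{Map}(V,Z)$$
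is surjective on $\pi_0$. A morphism in $\mathcal P(A)$ is **full** if it has the right lifting property with respect to all monomorphisms in $\mathbf{Psh}(A)$.

Any class defined by a right lifting property is closed under composition and pullback.

**Lemma 1.5.**

(i) *A morphism in a regular model category is full if and only if it is a trivial fibration.*

(ii) *There is a set $I_A$ of monomorphisms in $\mathbf{Psh}(A)$ such that a morphism in $\mathcal P(A)$ is full if and only if it has the right lifting property with respect to $I_A$. For $A=\mathbf\Delta$, we may take the boundary inclusions.*

(iii) *For a small category $J$ and an object $j$, the evaluation functor $\mathcal P(A\times J^{\mathrm{op}})\simeq[J,\mathcal P(A)]\to\mathcal P(A)$ at $j$ preserves full morphisms.*

*Proof.* (i). The mapping spaces involved are discrete.

(ii). Let $I_A$ be a set that generates the monomorphisms under pushout, transfinite composition and retracts [Cisinski 2006, Proposition 1.2.27]. Represent the given morphism by a fibration between fibrant objects in the injective model structure on simplicial presheaves on $A$. For a monomorphism $U\to V$, the map in Definition 1.4 is then a Kan fibration, so it is surjective on $\pi_0$ if and only if it is surjective on vertices. This reduces the claim to the corresponding one for ordinary lifting properties.

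(iii). The left adjoint of evaluation is $U\mapsto J(j,-)\times U$, which preserves presheaves of sets and monomorphisms. ∎

**Lemma 1.6.** *Let $\mathcal M$ be a regular model category.*

(i) *Consider a commutative square in $\mathcal P(A)$,*
$$\begin{array}{ccc}E&\to&Z\\ \downarrow&&\downarrow\\ E'&\to&Z'\end{array}$$
*where $E,E'$ are in $\mathcal M$ and $Z,Z'$ are in $\mathcal M_\infty$. If $E\to E'\times_{Z'}Z$ is full, then $E\to E'$ is a fibration.*

(ii) *If $f:E\to Z$ is full, with $E$ in $\mathcal M$ and $Z$ in $\mathcal M_\infty$, then $E$ is fibrant and the induced morphism $LE\to Z$ is an equivalence.*

*Proof.* (i). Let $i$ be a trivial cofibration. Since $Li$ is an equivalence, $Z\to Z'$ has the right lifting property with respect to $i$. So does its pullback $E'\times_{Z'}Z\to E'$, and hence so does the composite $E\to E'$.

(ii). Fibrancy is the case $E'=Z'=1$ of (i). By Remark 1.3 and the Yoneda lemma, it remains to show that, for every $V$ in $\mathcal M$, composition with $f$ is a bijection from homotopy classes of morphisms $V\to E$ to $\pi_0\mathrm{Map}(V,Z)$. Lifting against $\emptyset\to V$ shows that it is surjective.

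Suppose $u,v:V\to E$ satisfy $fu\simeq fv$, and choose a cylinder $V\amalg V\rightarrowtail V'\to V$. Since $L$ inverts $V'\to V$, the map $\mathrm{Map}(V',Z)\to\mathrm{Map}(V\amalg V,Z)$ is equivalent to the diagonal of $\mathrm{Map}(V,Z)$. Thus $(fu,fv)$ extends to $V'$. By fullness, so does $(u,v)$, i.e. $u$ and $v$ are homotopic. ∎

## 2. Flat resolutions

The following notion is due to Joyal [2017].

**Definition 2.1.** A **clan** is a small category $\mathcal T$ with a terminal object and a class of morphisms, called **display maps**, such that:

- Isomorphisms, morphisms to the terminal object, and composites of display maps are display maps.

- Pullbacks of display maps along arbitrary morphisms exist and are display maps.

**Example 2.2.** A small category with finite products is a clan whose display maps are the product projections. The category of contexts of a generalised algebraic theory is a clan whose display maps are the context projections (up to isomorphism). A small category of fibrant objects [Brown 1973] is a clan whose display maps are the fibrations.

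**Definition 2.3.** A **model** of a clan $\mathcal T$ in an ∞-category $\mathcal X$ with finite limits is a functor $\mathcal T\to\mathcal X$ that preserves the terminal object and pullbacks of display maps. We write $\mathrm{Mod}(\mathcal T,\mathcal X)$ for the ∞-category of models.

The ∞-category $\mathrm{Mod}(\mathcal T,\mathbf{Spc})$ is presentable, and its limits and filtered colimits are computed pointwise. It contains the functors $h^X=\mathcal T(X,-)$, and $h^1$ is its initial object. We identify $\mathrm{Mod}(\mathcal T,\mathcal P(A))$ with $[A^{\mathrm{op}},\mathrm{Mod}(\mathcal T,\mathbf{Spc})]$, and write $G_a$ for the component of a model $G$ at an object $a$ of $A$.

**Definition 2.4.** A functor $\mathcal T\to\mathbf{Set}$ is **flat** if it is a filtered colimit of functors of the form $h^X$. A functor $P:\mathcal T\to\mathbf{Psh}(A)$ is **flat** if every $P_a$ is flat.

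Flat functors are closed under filtered colimits. They preserve *all* finite limits that exist in $\mathcal T$, and in particular they are models. The initial object of $\mathrm{Mod}(\mathcal T,\mathcal P(A))$ is flat.

**Lemma 2.5.** *Let $P:\mathcal T\to\mathbf{Set}$ be flat and let $p:X\to Y$ be a display map. The pushout in $\mathrm{Mod}(\mathcal T,\mathbf{Spc})$ of $h^p:h^Y\to h^X$ along any morphism $h^Y\to P$ is again a flat functor $\mathcal T\to\mathbf{Set}$.*

*Proof.* Write $P$ as a filtered colimit of functors $h^{K_i}$. The morphism $h^Y\to P$ factors through some $h^{K_{i_0}}$. Replacing the indexing category with its coslice under $i_0$, we may assume that the $K_i$ come with compatible morphisms to $Y$. For every model $G$,
$$\mathrm{Map}(h^{K_i\times_YX},G)\simeq G(K_i\times_YX)\simeq GK_i\times_{GY}GX,$$
so $h^{K_i\times_YX}$ is the pushout of $h^p$ along $h^Y\to h^{K_i}$. The pushout in question is therefore the filtered colimit of the functors $h^{K_i\times_YX}$. ∎

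**Definition 2.6.** A morphism $G\to F$ in $\mathrm{Mod}(\mathcal T,\mathcal P(A))$ is **full** if, for every display map $X\to Y$, the morphism $GX\to GY\times_{FY}FX$ in $\mathcal P(A)$ is full.

Taking $Y=1$, we see that each $GX\to FX$ is then full.

**¶ 2.7.** Evaluation at $X$ is a functor $\mathrm{Mod}(\mathcal T,\mathcal P(A))\to\mathcal P(A)$ with a left adjoint $V\mapsto V\otimes h^X$. If $V$ is a presheaf of sets, then $(V\otimes h^X)_a$ is the coproduct of $V(a)$ copies of $h^X$ in $\mathrm{Mod}(\mathcal T,\mathbf{Spc})$. A **cell** is a morphism
$$(U\otimes h^X)\amalg_{U\otimes h^Y}(V\otimes h^Y)\longrightarrow V\otimes h^X$$
induced by a member $U\to V$ of $I_A$ and a display map $X\to Y$.

By adjunction and Lemma 1.5(ii), a morphism of models is full if and only if it has the right lifting property with respect to all cells. In particular, full morphisms of models are closed under composition and pullback.

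**Proposition 2.8.** *Let $P\to F$ be a morphism in $\mathrm{Mod}(\mathcal T,\mathcal P(A))$. If $P$ is flat, then there is a factorisation $P\to R\to F$ where $R$ is flat and $R\to F$ is full.*

*Proof.* Choose a regular cardinal $\kappa$ such that the domains of the cells are $\kappa$-compact. We define models $P^\alpha$ over $F$, for $\alpha\le\kappa$, starting from $P^0=P$ and taking colimits at limit ordinals. To obtain $P^{\alpha+1}$, attach to $P^\alpha$ one cell for each homotopy class of commutative squares from a cell to $P^\alpha\to F$. Let $R=P^\kappa$. Every square from a cell to $R\to F$ factors through some $P^\alpha\to F$ and acquires a lift in $P^{\alpha+1}$. So $R\to F$ is full.

We show by induction that each $P^\alpha$ is flat. Limit stages are filtered colimits. For successor stages, fix an object $a$ of $A$. The component at $a$ of the cell in ¶ 2.7 is the coproduct of an identity morphism with one copy of $h^Y\to h^X$ for each element of $V(a)\setminus U(a)$. Thus $P^{\alpha+1}_a$ is obtained from $P^\alpha_a$ by a transfinite sequence of pushouts of the kind considered in Lemma 2.5, and so it is flat. ∎

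## 3. Rectification

Throughout this section, $\mathcal T$ is a clan and $\mathcal M=\mathbf{Psh}(A)$ is a regular model category.

**Definition 3.1.** A **strict model** of $\mathcal T$ is a model $\mathcal T\to\mathcal M$ that sends display maps to fibrations. We write $\mathrm{Str}(\mathcal T,\mathcal M)$ for the category of strict models and natural transformations. Its **weak equivalences** are the componentwise ones.

The values of a strict model are fibrant. So, by Remark 1.3, composition with $L$ defines a functor $\mathrm{Str}(\mathcal T,\mathcal M)\to\mathrm{Mod}(\mathcal T,\mathcal M_\infty)$. Both categories are full subcategories of $\mathrm{Mod}(\mathcal T,\mathcal P(A))$.

**Theorem 3.2.** *For every model $F:\mathcal T\to\mathcal M_\infty$, there exist a flat strict model $R$ and a full morphism $R\to F$ that induces an equivalence $LR\simeq F$. Moreover, we may require any given morphism $P\to F$, with $P$ flat, to factor through $R$.*

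*Proof.* Apply Proposition 2.8, taking $P$ to be the initial model if none is given. By Lemma 1.6(i), $R$ sends display maps to fibrations, and by Lemma 1.6(ii), $LR\to F$ is an equivalence. ∎

To show that rectifications are essentially unique, we use the following criterion.

**Theorem 3.3 (Mazel-Gee).** *Let $\Phi:\mathcal C\to\mathcal D$ be a functor between ∞-categories. Let $[\mathbf n,\mathcal C]^W$ be the ∞-category of functors $\{0<\dots<n\}\to\mathcal C$ and those natural transformations that are inverted by $\Phi$. Suppose that, for every $n$, the functor from $[\mathbf n,\mathcal C]^W$ to the maximal subgroupoid of $[\mathbf n,\mathcal D]$ is a weak homotopy equivalence. Then $\Phi$ exhibits $\mathcal D$ as the localisation of $\mathcal C$ at the morphisms it inverts.*

*Proof.* By Theorem 3.8 in [Mazel-Gee 2019], the localisation is presented by the simplicial space $n\mapsto|[\mathbf n,\mathcal C]^W|$. □

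**Theorem 3.4.** *The functor*
$$L:\mathrm{Str}(\mathcal T,\mathcal M)\to\mathrm{Mod}(\mathcal T,\mathcal M_\infty)$$
*exhibits its codomain as the localisation of its domain at the weak equivalences. The same is true if we restrict to a replete full subcategory of the codomain and its preimage.*

*Proof.* Fix $n$ and a diagram $F:\mathbf n\to\mathrm{Mod}(\mathcal T,\mathcal M_\infty)$, regarded as a model in $\mathcal P(B)$, where $B=A\times\mathbf n^{\mathrm{op}}$. Let $\mathcal R_F$ be the full subcategory of $\mathrm{Mod}(\mathcal T,\mathcal P(B))_{/F}$ spanned by those $G\to F$ for which $G$ is a diagram of strict models and $LG\to F$ is an equivalence. By adjunction and the 2-out-of-3 property, $\mathcal R_F$ is the comma category over $F$ of the functor in Theorem 3.3. By Quillen's Theorem A [Lurie 2009, Theorem 4.1.3.1], it suffices to show that $\mathcal R_F$ is weakly contractible. This will prove both claims.

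Proposition 2.8 gives a flat model $R$ in $\mathcal P(B)$ and a full morphism $R\to F$. By Lemmas 1.5(iii) and 1.6, it is an object of $\mathcal R_F$.

Every map from a sphere to $|\mathcal R_F|$ is homotopic to one given by a simplicial map from an iterated barycentric subdivision of some $\partial\Delta^k$, and such a subdivision is the nerve of a finite poset. So it is enough to connect every functor $G:J\to\mathcal R_F$, where $J$ is a finite poset, to the constant functor at $R$ by natural transformations.

Regard $G$ as a model in $\mathcal P(B\times J^{\mathrm{op}})$, and regard $R$ and $F$ as models that are constant in $J$. Applying Proposition 2.8 in $\mathcal P(B\times J^{\mathrm{op}})$, we obtain a flat model $R'$ and a full morphism
$$R'\to G\times_FR.$$
This gives natural transformations $G\leftarrow R'\to R$ of $J$-indexed diagrams over $F$. It remains to check that $R'$ takes values in $\mathcal R_F$.

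Evaluate at an object of $\mathbf n\times J$, keeping the same notation. By Lemma 1.5(iii), $R'\to G\times_FR$ and $R\to F$ are still full, so $R'\to G$ is full as well. By Lemma 1.5(i), for every display map $X\to Y$, the morphism
$$R'X\to R'Y\times_{GY}GX$$
is then a trivial fibration in $\mathcal M$. Since $GX\to GY$ is a fibration, so is $R'X\to R'Y$, and hence $R'$ is a strict model. Taking $Y=1$ shows that $R'\to G$ is a weak equivalence, so $LR'\to F$ is an equivalence. ∎

When $\mathcal T$ is a category with finite products and $\mathcal M$ is the Kan–Quillen model category, this recovers the theorem of Badzioch and Bergner. We record two other cases.

**Corollary 3.5.** *Let $\mathcal T$ be a small category of fibrant objects, with localisation $\mathcal T_\infty$. The ∞-category of functors $\mathcal T_\infty\to\mathcal M_\infty$ that preserve finite limits is the localisation of the category of exact functors from $\mathcal T$ to the fibrant objects of $\mathcal M$.*

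*Proof.* Exact functors are the strict models that preserve weak equivalences. Functors $\mathcal T_\infty\to\mathcal M_\infty$ that preserve finite limits are the models that invert weak equivalences, by [Cisinski 2019, §7.5]. Now apply Theorem 3.4. ∎

**Example 3.6.** Let $X:\mathbf\Delta^{\mathrm{op}}\to\mathcal M_\infty$ satisfy the Segal condition. Let $\mathcal T$ be the opposite of the category of free categories on finite graphs, with display maps induced (up to isomorphism) by inclusions of graphs. Define $F(C)$ to be the limit $\{NC,X\}$ of $X$ weighted by the nerve of $C$.

If $C$ is free on $\Gamma$, then $\Gamma\to NC$ is inner anodyne, so $F(C)\simeq\{\Gamma,X\}$. Adjoining a vertex therefore multiplies $F(C)$ by $X_0$, and adjoining an edge gives a pullback of $X_1\to X_0\times X_0$. Thus $F$ is a model. Rectifying $F$ and restricting to $\mathbf\Delta$, we find that $X$ comes from a category internal to $\mathcal M$. For spaces this is due to Horel [2015]. For the Joyal model structure, it says that every double ∞-category comes from a category internal to quasicategories.

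## 4. Fibrant replacement

Let $\mathcal M=\mathbf{Psh}(A)$ be a regular model category, let $\mathcal N=\mathbf{Psh}(C)$ be any presheaf category, and let $F:\mathcal N\to\mathcal M_\infty$ be an accessible functor.

**Definition 4.1.** A morphism $p:X\to Y$ in $\mathcal N$ is **$F$-sharp** if $F$ preserves the pullback of $p$ along every morphism with codomain $Y$. A morphism in $\mathcal M$ is **sharp** if it is $L$-sharp, i.e. if all its pullbacks are homotopy pullbacks.

In a right proper model category, these are the sharp maps of Rezk [1998]. By the pasting lemma, $F$-sharp morphisms are closed under composition and pullback. If $F$ preserves finite products, then every $X\to1$ is $F$-sharp.

**Lemma 4.2.** *There are arbitrarily large regular cardinals $\kappa$ such that every $F$-sharp morphism is a $\kappa$-filtered colimit of $F$-sharp morphisms between $\kappa$-presentable objects.*

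*Proof.* Choose a regular cardinal $\lambda$ such that $F:\mathcal N\to\mathcal P(A)$ preserves $\lambda$-filtered colimits. For $p:X\to Y$ and $y:K\to Y$, consider the comparison
$$c(p,y):F(K\times_YX)\to FK\times_{FY}FX.$$
Filtered colimits commute with pullbacks in both $\mathcal N$ and $\mathcal P(A)$. Hence $p$ is $F$-sharp if and only if $c(p,y)$ is an equivalence whenever $K$ is $\lambda$-presentable. Let $c(p)$ be the coproduct in $\mathcal P(A)$ of these morphisms $c(p,y)$, with $K$ ranging over a set of representatives. Then $p$ is $F$-sharp if and only if $c(p)$ is an equivalence.

The functor $p\mapsto c(p)$ preserves $\lambda$-filtered colimits, since $F$ and each $\mathcal N(K,-)$ do. By Proposition 5.4.6.6 in [Lurie 2009], the $F$-sharp morphisms therefore span an accessible subcategory of the arrow category of $\mathcal N$, and the inclusion is accessible. By Theorem 2.19 in [Adámek and Rosický 1994], there are arbitrarily large $\kappa$ for which this subcategory is $\kappa$-accessible and the inclusion preserves $\kappa$-filtered colimits and $\kappa$-presentable objects. ∎

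**Theorem 4.3.** *Suppose $F$ preserves finite products. Then there is an accessible functor $R:\mathcal N\to\mathcal M$ with these properties:*

(i) *$R$ preserves finite limits and takes fibrant values.*

(ii) *$LR\simeq F$.*

(iii) *$Rp$ is a fibration if and only if $p$ is $F$-sharp.*

*If $\mathcal N=\mathcal M$ and $F=L$, we may also require that there be a natural weak equivalence $\mathrm{id}\Rightarrow R$.*

*Proof.* Choose an uncountable $\kappa$ as in Lemma 4.2, so large that:

- $C$ has fewer than $\kappa$ morphisms.

- $F:\mathcal N\to\mathcal P(A)$ preserves $\kappa$-filtered colimits.

- $\mathcal M$ has generating trivial cofibrations between $\kappa$-presentable objects.

The $\kappa$-presentable objects of $\mathcal N$ are the presheaves with fewer than $\kappa$ elements, so they are closed under finite limits. Let $\mathcal T$ be a skeleton of the category they span. It is a clan whose display maps are the $F$-sharp morphisms, and the restriction of $F$ is a model. Theorem 3.2 gives a flat strict model $R:\mathcal T\to\mathcal M$ and a morphism $R\to F$. Extend both to $\mathcal N$ by $\kappa$-filtered colimits.

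On $\mathcal T$, each $R_a$ is a filtered colimit of functors $\mathcal N(K,-)$ with $K$ in $\mathcal T$. The same formula holds on all of $\mathcal N$, as both sides preserve $\kappa$-filtered colimits. So $R$ preserves finite limits. Likewise, $LR\to F$ is an equivalence because it is one on $\mathcal T$ and both sides preserve $\kappa$-filtered colimits.

If $p$ is $F$-sharp, then $Rp$ is a $\kappa$-filtered colimit of fibrations, hence a fibration. In particular, $R$ takes fibrant values. Conversely, suppose $Rp$ is a fibration. Then $R$ sends each pullback of $p$ to a pullback of a fibration in which all objects are fibrant, and $L$ preserves the latter. So $p$ is $F$-sharp.

Finally, suppose $\mathcal N=\mathcal M$ and $F=L$. The inclusion $P:\mathcal T\to\mathcal M$ is flat, because $P_a$ is corepresented by the representable presheaf on $a$. We may therefore require the unit $P\to LP$ to factor through $R$. The composite $LP\to LR\to LP$ is the identity, so $P\to R$ is a weak equivalence. It extends to a weak equivalence $\mathrm{id}\Rightarrow R$, by Remark 1.3. ∎

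**Theorem 4.4.** *Let $\mathcal M$ be a regular model category. The following are equivalent:*

(i) *The weak equivalences are closed under binary products.*

(ii) *$\mathcal M$ has a fibrant replacement functor that preserves finite products.*

(iii) *$\mathcal M$ has an accessible fibrant replacement functor $R$ that preserves finite limits, such that $Rp$ is a fibration if and only if $p$ is sharp.*

*Proof.* (i) ⇒ (iii). Since $L$ preserves finite products of fibrant objects, (i) implies that it preserves all finite products. Apply Theorem 4.3.

(iii) ⇒ (ii). Immediate.

(ii) ⇒ (i). Products of weak equivalences between fibrant objects are weak equivalences, and $R(f\times g)\cong Rf\times Rg$. ∎

**Corollary 4.5.** *A regular model category has a fibrant replacement functor that preserves finite limits and fibrations if and only if it is right proper and its weak equivalences are closed under binary products.*

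*Proof.* A model category is right proper if and only if all its fibrations are sharp. So the 'if' direction follows from Theorem 4.4. For the converse, any such functor makes every fibration sharp, as in the proof of Theorem 4.3. ∎

**Corollary 4.6.** *Let $\mathcal N$ and $\mathcal M$ be regular model categories, where $\mathcal N$ satisfies the conditions of Corollary 4.5. For every accessible functor $\Phi:\mathcal N_\infty\to\mathcal M_\infty$ that preserves finite limits, there is a functor $R:\mathcal N\to\mathcal M$ with $LR\simeq\Phi L$ that preserves finite limits, fibrations and weak equivalences.*

*Proof.* Apply Theorem 4.3 to $\Phi L$. ∎

Left exact localisations of simplicial presheaves satisfy these conditions. So the corollary applies to both halves of any geometric morphism of ∞-toposes.

**Remark 4.7.** Regularity cannot be omitted from Theorem 4.4. Let $G$ be the group of order 2. Call a morphism $X\to Y$ of $G$-sets a weak equivalence if $X$ has a fixed point whenever $Y$ does. By Smith's theorem [Beke 2000, Theorem 1.7], these are the weak equivalences of a model structure whose cofibrations are the monomorphisms, and they are closed under products.

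Suppose $R$ were a fibrant replacement functor preserving finite products. Since $\emptyset\to\emptyset\times\emptyset$ is an isomorphism, $R\emptyset$ would be subterminal. Since $\emptyset\to G$ is a trivial cofibration, $R\emptyset$ would be non-empty. But then $R\emptyset\cong1$, which is not weakly equivalent to $\emptyset$.

## 5. Further properties

The weak equivalences of the Joyal model structure are closed under products [Lurie 2009, Corollary 2.2.5.4], so Theorem 4.4 applies to it. If we do not insist on the condition on sharp morphisms, we can obtain a functor with the same finiteness properties as $\mathrm{Ex}^\infty$.

**Theorem 5.1.** *There exist a functor $R:\mathbf{sSet}\to\mathbf{sSet}$ and a natural categorical equivalence $X\to RX$ with these properties:*

(i) *Each $RX$ is a quasicategory.*

(ii) *$R$ preserves finite limits and filtered colimits.*

(iii) *For each $n$, the functor $X\mapsto(RX)_n$ is the colimit of an $\omega$-sequence of functors $\mathbf{sSet}(K,-)$ with $K$ finite.*

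*Proof.* Let $\mathcal T$ be a skeleton of the category of finite simplicial sets, with the product projections as display maps. It is countable and has finite limits. The inclusion $P:\mathcal T\to\mathbf{sSet}$ is flat and $F=LP$ is a model. Apply the construction of Proposition 2.8 to $P\to F$, with $I_{\mathbf\Delta}$ the set of boundary inclusions. The domain of each cell corepresents a finite limit of evaluation functors, so we may take $\kappa=\omega$.

We claim that each $P^m$ takes countable values. A finite simplicial set $X$ has a countable fibrant replacement, so the spaces $(FX)_n$ have countably many components and countable homotopy groups. If $P^m$ takes countable values, then the space of squares from a given cell to $P^m\to F$ is a finite limit of such spaces and countable sets, so it has countably many components. Thus only countably many cells are attached. By the proof of Lemma 2.5, $P^{m+1}$ takes countable values too.

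Hence each $R_n$ is a flat functor on $\mathcal T$ with countable values. Its category of elements is countable and cofiltered, so $R_n$ is the colimit of an $\omega$-sequence of functors $h^K$. Extend $R$ to $\mathbf{sSet}$ by filtered colimits. This gives (iii), and (ii) follows.

For finite $X$, Lemma 1.6 shows that $RX$ is a quasicategory and that $X\to RX$ is a categorical equivalence, as in the proof of Theorem 4.3. Both properties pass to filtered colimits. ∎

We can now carry out for quasicategories the construction of [Low 2014, §2]. A simplicial object $X$ in a σ-pretopos is an **internal quasicategory** if the morphisms of weighted limits $\{\Delta^n,X\}\to\{\Lambda^n_k,X\}$ are regular epimorphisms for $0<k<n$.

**Corollary 5.2.** *The functor $R$ and the transformation $\mathrm{id}\Rightarrow R$ extend to simplicial objects in any σ-pretopos. The extension preserves finite limits, commutes with σ-coherent functors, and takes values in internal quasicategories.*

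*Proof.* Define $(RX)_n$ to be the colimit of the objects $\{K,X\}$, indexed by the elements of $R_n$. This colimit can be computed along an $\omega$-sequence. By Remark 2.11 in [Low 2014], it exists, commutes with finite limits, and is preserved by σ-coherent functors.

By the same remark, the last claim reduces to the case of a Grothendieck topos. It then suffices to consider the universal simplicial object, which lives in the topos $[\mathcal T,\mathbf{Set}]$. There, everything is computed componentwise, and Theorem 5.1 applies. ∎

Next, we turn to algebras. Recall Quillen's path object argument:

**Theorem 5.3 (Quillen).** *Let $U$ be a right adjoint from a locally presentable category $\mathcal A$ to a cofibrantly generated model category. Call a morphism in $\mathcal A$ a weak equivalence (resp. fibration) if its image under $U$ is one. If $\mathcal A$ has a fibrant replacement functor and functorial path objects for fibrant objects, then this defines a model structure on $\mathcal A$.*

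*Proof.* See §§2.5–2.6 in [Berger and Moerdijk 2003]. □

**Corollary 5.4.** *Let $\mathcal M$ be a regular model category whose weak equivalences are closed under binary products, and let $\mathcal T$ be a small category with finite products. The category of functors $\mathcal T\to\mathcal M$ that preserve finite products has a model structure with componentwise weak equivalences and fibrations. Its localisation is the ∞-category of functors $\mathcal T\to\mathcal M_\infty$ that preserve finite products.*

*Proof.* We apply Theorem 5.3 to the forgetful functor to $\mathcal M^{\operatorname{ob}\mathcal T}$. Composition with the functor of Theorem 4.4 is a fibrant replacement functor for algebras.

Let $\Omega$ be the subobject classifier of $\mathcal M$. Then $1\amalg1\to\Omega$ is a monomorphism and $\Omega\to1$ is a trivial fibration. By the hypothesis on products, the pushout product of a monomorphism and a trivial cofibration is a trivial cofibration. Hence $E\to E^\Omega\to E\times E$ is a path object for every fibrant $E$. This construction preserves products, so it applies to algebras.

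The fibrant algebras are exactly the strict models of $\mathcal T$, so the last claim follows from Theorem 3.4. ∎

For instance, simplicial algebras for any algebraic theory admit a model structure whose weak equivalences are the categorical equivalences.

## 6. Local homotopy theory

**¶ 6.1.** Let $(\mathcal C,J)$ be a small Grothendieck site. The local model structure of Jardine [1987] on simplicial presheaves is regular, by Example 1.2(i). It is right proper, and its weak equivalences are closed under products. We call its fibrations **global fibrations**. Every global fibration is a local Kan fibration.

Local weak equivalences are stable under pullback along local Kan fibrations. Sheafification $a$ preserves finite limits and local Kan fibrations, and the unit $X\to aX$ is a local weak equivalence. For these facts, see [Low 2014, §§4–5].

**Theorem 6.2.** *There exist an endofunctor $S$ of the category of simplicial presheaves on $\mathcal C$ and a natural local weak equivalence $X\to SX$ with these properties:*

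(i) *$S$ preserves finite limits.*

(ii) *Each $SX$ is a globally fibrant simplicial sheaf.*

(iii) *$S$ sends local Kan fibrations to global fibrations.*

*Proof.* First, every local Kan fibration $p:X\to Y$ is sharp. Indeed, factor a given $Y'\to Y$ as a weak equivalence $Y'\to Y''$ followed by a global fibration. The pullback of $p$ to $Y''$ is a homotopy pullback, by right properness. It is also a local Kan fibration, so $Y'\times_YX\to Y''\times_YX$ is a weak equivalence. Thus the pullback of $p$ to $Y'$ is a homotopy pullback.

Let $R$ be as in Theorem 4.4(iii). It has all the required properties, except that its values need not be sheaves. Define a sequence of endofunctors by $S_0=\mathrm{id}$ and $S_{\alpha+1}=aRS_\alpha$, with transition maps
$$S_\alpha\to RS_\alpha\to aRS_\alpha,$$
taking colimits at limit ordinals. By induction, each $S_\alpha$ preserves finite limits and local Kan fibrations, and $\mathrm{id}\Rightarrow S_\alpha$ is a local weak equivalence.

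Choose an infinite regular cardinal $\lambda$ such that sheaves and global fibrations are both closed under $\lambda$-filtered colimits of presheaves, and let $S=S_\lambda$. Then $SX$ is a sheaf, being the colimit of the sheaves $S_{\alpha+1}X$. It is globally fibrant, being also the colimit of the objects $RS_\alpha X$. Similarly, if $p$ is a local Kan fibration, then $Sp$ is the colimit of the global fibrations $RS_\alpha p$. ∎

**Remark 6.3.** Restricted to simplicial sheaves, $S$ has the exactness and fibrancy properties of the Godement resolution functor of Morel and Voevodsky. No hypothesis on points or on cohomological dimension is needed. Their theorem also asserts that $X\to SX$ is a monomorphism, which we have not considered here.

## References

J. Adámek and J. Rosický [1994]. *Locally presentable and accessible categories.* Cambridge University Press.

B. Badzioch [2002]. Algebraic theories in homotopy theory. *Ann. of Math.* 155.

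T. Beke [2000]. Sheafifiable homotopy model categories. *Math. Proc. Cambridge Philos. Soc.* 129.

C. Berger and I. Moerdijk [2003]. Axiomatic homotopy theory for operads. *Comment. Math. Helv.* 78.

J. E. Bergner [2006]. Rigidification of algebras over multi-sorted theories. *Algebr. Geom. Topol.* 6.

K. S. Brown [1973]. Abstract homotopy theory and generalized sheaf cohomology. *Trans. Amer. Math. Soc.* 186.

G. Caviglia and G. Horel [2016]. Rigidification of higher categorical structures. *Algebr. Geom. Topol.* 16.

D.-C. Cisinski [2006]. *Les préfaisceaux comme modèles des types d'homotopie.* Astérisque 308.

D.-C. Cisinski [2019]. *Higher categories and homotopical algebra.* Cambridge University Press.

D. Dugger [2001]. Combinatorial model categories have presentations. *Adv. Math.* 164.

J. Frey [2025]. Duality for clans: an extension of Gabriel–Ulmer duality. *J. Symbolic Logic.*

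G. Horel [2015]. A model structure on internal categories in simplicial sets. *Theory Appl. Categ.* 30.

J. F. Jardine [1987]. Simplicial presheaves. *J. Pure Appl. Algebra* 47.

A. Joyal [2017]. Notes on clans and tribes. arXiv:1710.10238.

A. Joyal and M. Tierney [2007]. Quasi-categories vs Segal spaces. *Contemp. Math.* 431.

D. M. Kan [1957]. On c.s.s. complexes. *Amer. J. Math.* 79.

C. Leena Subramaniam [2021]. *From dependent type theory to higher algebraic structures.* Ph.D. thesis, Université de Paris.

Z. L. Low [2014]. Internal and local homotopy theory. arXiv preprint.

J. Lurie [2009]. *Higher topos theory.* Princeton University Press.

A. Mazel-Gee [2019]. The universality of the Rezk nerve. *Algebr. Geom. Topol.* 19.

F. Morel and V. Voevodsky [1999]. $\mathbf A^1$-homotopy theory of schemes. *Publ. Math. IHÉS* 90.

D. G. Quillen [1967]. *Homotopical algebra.* Lecture Notes in Mathematics 43.

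C. Rezk [1998]. Fibrations and homotopy colimits of simplicial sheaves. arXiv:math/9811038.

J. Rosický [2015]. Rigidification of algebras over essentially algebraic theories. *Appl. Categ. Structures* 23.
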